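\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{df}{Definition}[section]
\newtheorem{prop}[df]{Proposition}
\newtheorem{theorem}[df]{Theorem}
\newtheorem{lemma}[df]{Lemma}
\newtheorem{cor}[df]{Corollary}

\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\spt}{sp}
\newcommand{\PP}{\mathbb P}
\newcommand{\chang}{(\omega_3,\omega_2)\twoheadrightarrow(\omega_2,\omega_1)}

\begin{document}

\title[Chang's conjecture and the tree property]
{Forcing Chang's conjecture and the tree property with finite conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Starting from a huge cardinal, we force with finite conditions to obtain
  a model in which $\chang$ holds and both $\omega_2$ and $\omega_3$ have
  the tree property. This answers a question of Cox and Eskew.
\end{abstract}

\maketitle

\section{Introduction}

Chang's conjecture $\chang$ says that every structure on $\omega_3$ in a
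countable language has an elementary substructure of size $\omega_2$ which
meets $\omega_2$ in a set of size $\omega_1$. It is what can remain of a
huge cardinal after that cardinal has been turned into $\omega_2$, and it
is usually forced by the method of Kunen~\cite{Kun78} (see~\cite{For10}).
The tree property is in the same way a remnant of weak compactness.
Mitchell~\cite{Mit72} forced it at $\omega_2$, and Abraham~\cite{Abr83} at
$\omega_2$ and $\omega_3$ together.

Huge cardinals are weakly compact, so one might expect that both remnants
can be kept at once. Cox and Eskew~\cite{CoxEsk} found a real conflict
between them. If $2^\omega\le\omega_2$, then $\chang$ produces a special
$\omega_2$-Aronszajn tree. Such a tree also appears whenever a huge
embedding is lifted in the customary way, through a small forcing followed
by a distributive collapse. They asked whether the tree property is
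compatible with Chang's conjecture, or with a saturated ideal, once the
assumption on the continuum is dropped. Eskew~\cite{Esk} then examined the
available side condition methods and met further obstacles. In particular
he records an argument of Mohammadpour that even the weak Chang conjecture
at $\omega_2$ fails in the model of Mohammadpour and
Veli\v ckovi\'c~\cite{MohVel}, although its continuum is $\omega_3$. We
settle the question about Chang's conjecture. Saturated ideals are not
treated here.

\begin{theorem}\label{Main}
  Suppose $\kappa$ is huge with target $\lambda$. There is a proper forcing
  with finite conditions after which $\kappa=\omega_2$, $\lambda=\omega_3$,
  $\chang$ holds, and $\omega_2$ and $\omega_3$ have the tree property. If
  $\kappa$ is also supercompact, then ${\rm ISP}(\omega_2)$ holds in the
  extension as well.
\end{theorem}

Our method resembles the way in which Dolinar and
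D\v zamonja~\cite{DolDza} add a square sequence, following
Friedman~\cite{Fri06} and Mitchell~\cite{Mit09}. A finite condition carries
elementary submodels, and each occupied gap of a model is closed from above
by a safeguard which the model can see. Consequently a condition can be
restricted to one of its models and amalgamated with any extension of the
restriction inside that model. We prove the same property for the Chang substructures
themselves. They enter the conditions, they become generic, and so they
survive.

Several ideas are borrowed. We arrange models in chains of two types,
as Neeman does in~\cite{Nee14}. Keeping one chain at every stage below
$\lambda$, and the notions of an active model and of a meet, come from
Veli\v ckovi\'c's virtual models as developed in~\cite{MohVel}. Our long
side conditions play the part of the long conditions of the Silver collapse
in~\cite{Kun78}. The passage from strongly generic conditions to the
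approximation property follows the pattern of~\cite{Mit09}
and~\cite{CoxKru}.

What is new is the treatment of side conditions of size $\kappa$ in a
forcing which has to preserve $\kappa$. Such a model is never a subset of
the models above it. A countable model may therefore see a part of it which
all the intermediate models miss, and closing a chain under intersections
of neighbours is no longer enough. The notions of reach and descent are
designed to keep track of this.

\section{Preliminaries}

As in~\cite{DolDza}, $p\le q$ means that $q$ is the stronger condition. For
a set of ordinals $a$ we write $a(\nu)$ for its $\nu$-th element, and we put
\[
  a[b]:=\{a(\nu)\mid\nu\in b,\ \nu<\otp(a)\},\qquad
  \hgt(a):=\sup\{\xi+1\mid\xi\in a\}.
\]
Note that $a[b][c]=a[b[c]]$ and $(a\cap\beta)[b]=a[b]\cap\beta$. The set $a$
is {\em active} at the {\em stage} $\beta$ if $\hgt(a\cap\beta)=\beta$. The
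stages at which $a$ is active form a closed bounded set containing $0$, so
any two sets have a largest common active stage. A superset of $a$ is active
wherever $a$ is.

\begin{df}
  A model $Z\prec H_\theta$ is {\em guessing} if, whenever
  $b\subseteq z\in Z$ and $b\cap x\in Z$ for all countable $x\in Z$, there
  is $b'\in Z$ with $b'\cap Z=b\cap Z$.
\end{df}

By~\cite{ViaWei}, ${\rm ISP}(\omega_2)$ holds if and only if, for all large
regular $\theta$, there are stationarily many guessing $Z\prec H_\theta$ of
size $\omega_1$ with $\omega_1\subseteq Z$.

\begin{df}
  A condition $r\in\PP$ is {\em strongly $N$-generic} if for every
  $r'\ge r$ there is $p\in\PP\cap N$ all of whose extensions in $N$ are
  compatible with $r'$.
\end{df}

Such an $r$ forces that $G\cap N$ is $V$-generic for $\PP\cap N$. If
$\PP\in Z\prec H_\theta$ and $\PP\cap Z=\PP\cap N$, it also forces that
$Z[G]\cap V=Z$.

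From now on $j:V\to W$ is an elementary embedding with critical point
$\kappa$ such that $j(\kappa)=\lambda$ and ${}^\lambda W\subseteq W$. Then
$\lambda$ is measurable. The letter $\theta$ denotes a large enough regular
cardinal.

\section{Background on elementary submodels}

\begin{df}
  Let $\kappa<\chi<\lambda$ and $V_\chi\models{\rm ZFC}$. A model
  $N\prec V_\chi$ is a {\em Magidor model} if $\kappa\in N$,
  $N\cap\kappa$ is an ordinal below $\kappa$, and the transitive collapse
  of $N$ is $V_\eta$ for an inaccessible $\eta\le\kappa$. It is a
  {\em Chang model} if $\eta=\kappa$. A model $N\prec V_\lambda$ with
  $\kappa\in N$ is {\em suitable} if it is countable or a Magidor model.
\end{df}

Let $\pi:V_\eta\to N$ be the inverse of the collapse and
$\delta:=N\cap\kappa$. Then $\delta$ is the critical point of $\pi$ and
$\pi(\delta)=\kappa$. Hence $\delta$ is inaccessible,
$N\cap V_\kappa=V_\delta$, $N$ is closed under $\omega$-sequences, and
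$N\cap H_{\kappa^+}=\pi[H_{\delta^+}]$ has size less than $\kappa$.

\begin{lemma}\label{LemmaChang}
  For every $x\in H_\theta$ there is $Z\prec H_\theta$ such that
  $x,\kappa,\lambda\in Z$ and $Z\cap V_\lambda$ is a Chang model.
\end{lemma}

\begin{proof}
  Take $Z_0\prec H_\theta$ of size $\lambda$ with
  $V_\lambda\cup\{x,\lambda\}\subseteq Z_0$. Then $j[Z_0]$ belongs to $W$
  and is elementary in $j(H_\theta)$. Its intersection with $j(V_\lambda)$
  is $j[V_\lambda]$, which collapses to $V_{j(\kappa)}$ and meets
  $j(\kappa)$ in $\kappa$. So the statement holds in $W$ for $j(x)$, and we
  apply elementarity.
\end{proof}

The forcing will remember only the following part of a model.

\begin{df}
  A {\em shadow} is a pair $X=(T_X,E_X)$, where $T_X\prec H_{\kappa^+}$,
  $|T_X|<\kappa$, $\emptyset\ne E_X\subseteq[\lambda]^{\le\kappa}$, and

  (1) $a[b]\in E_X$ for every $a\in E_X$ and every set of ordinals
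  $b\in T_X$;

  (2) for all $a_1,a_2\in E_X$ there are $a\in E_X$ and $b_1,b_2\in T_X$
  with $a_i=a[b_i]$.
\end{df}

The shadow of a model $N$ is
$(N\cap H_{\kappa^+},N\cap[\lambda]^{\le\kappa})$. Inclusion of shadows is
understood coordinatewise. The {\em level} of $X$ is
$\rho(X):=\sup(T_X\cap\kappa)$, and its {\em support} is
$\spt(X):=\bigcup E_X$. The height and the active stages of $X$ are those of
its support. The {\em cut} $X|\beta$ is the shadow obtained by replacing
each $a\in E_X$ by $a\cap\beta$.

Let $N$ be a Magidor model, with $\pi$, $\eta$, $\delta$ as above. The sets
of ordinals in $N$ of size at most $\kappa$ are the sets $\pi(x)$ for
$x\in[\eta]^{\le\delta}$. We call such $x$ {\em indices}. Let $\hat N$ be the
union of the sets $\pi(x)$, let $\mu:=\otp(\hat N)$, and define
$c_x\subseteq\mu$ by $\hat N[c_x]=\pi(x)$. The {\em frame} of $N$ is
\[
  F:=\bigl(T,\ \mu,\ \langle c_x\mid x\in[\eta]^{\le\delta}\rangle\bigr)
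  \in H_{\kappa^+},\qquad\text{where }T:=N\cap H_{\kappa^+}.
\]
By elementarity of $\pi$ it has the following properties.
\begin{itemize}
\item[(F1)] If $b\in T$ is a set of ordinals, then $c_x[b]=c_{x'}$ for a
  unique index $x'$. If $x'\subseteq x$, then $c_{x'}=c_x[b]$ for a unique
  $b\subseteq\otp(c_x)$, and $b\in T$.
\item[(F2)] For $\xi\le\kappa$ the set
  $m(\xi):=\bigcup\{c_x\mid x\subseteq\xi\}$ is an ordinal, and
  $c_x\cap m(\xi)=c_{x\cap\xi}$. Also $m(\kappa)=\mu$.
\end{itemize}

\begin{df}
  A {\em countable node} is a shadow with both coordinates countable. A
  {\em large node} is a pair $B=(F_B,A)$, where $F_B$ is the frame of some
  Magidor model, $A\subseteq\lambda$, and $\otp(A)\le\mu$. Its shadow is
  $(T,\{A[c_x]\mid x\text{ an index}\})$, and its cut at $\beta$ is
  $(F_B,A\cap\beta)$. Its {\em reach} $o(B)$ is the least $\xi\le\kappa$
  such that $\otp(A)\le m(\xi)$.
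\end{df}

All notions defined for shadows apply to large nodes through their shadows.
Thus $\spt(B)=A$ and $\rho(B)=\delta$. Being a node is definable over
$V_\lambda$ from $\kappa$. A suitable model $N$ determines a node $R_N$ with
the same shadow as $N$. If $N$ is countable this is the shadow itself, and
otherwise it is $(F,\hat N)$.

Suppose that $y\in H_{\kappa^+}$ is a node and $a\in[\lambda]^{\le\kappa}$.
We obtain a node $a[y]$ by replacing each $b\in E_y$ by $a[b]$ if $y$ is
countable, and $(F,A)$ by $(F,a[A])$ if $y$ is large. Clearly
$a[y]|\beta=(a\cap\beta)[y]$.

\begin{df}
  For a node $Y$ and a shadow $X$ we write $Y\lhd X$ if $Y=a[y]$ for some
  $a\in E_X$ and some node $y\in T_X$.
\end{df}

\begin{lemma}\label{LemmaBasic}
  (1) Let $Y\lhd X$. Then $T_Y,\rho(Y)\in T_X$, $\rho(Y)<\rho(X)$,
  $\spt(Y)\in E_X$ and $Y|\beta\lhd X|\beta$. If $Y$ is large then
  $F_Y\in T_X$, and if $Y$ is countable then $Y\subseteq X$.

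  (2) If $Y\lhd X\subseteq X'$ then $Y\lhd X'$.

  (3) If $N$ is suitable, then $Y\lhd R_N|\beta$ if and only if
  $Y=Y'|\beta$ for some node $Y'\in N$.
\end{lemma}

\begin{proof}
  (1) and (2) follow from the definitions, because countable elements of
  $T_X$ are subsets of $T_X$. For (3), note that $a[y]\in N$ whenever
  $a,y\in N$. Conversely, a node $Y'\in N$ equals $\spt(Y')[y]$, where
  $y\in N\cap H_{\kappa^+}$ is obtained by collapsing its support to an
  ordinal.
\end{proof}

Intersections of models are replaced by the following operation.

\begin{df}
  Let $X$ be a node and $B=(F_B,A)$ a large node with $F_B\in T_X$. The
  {\em meet} of $X$ and $B$ is
  $X\wedge B:=(T_X\cap T_B,\{A[c_x]\mid x\in T_X\text{ an index}\})$.
\end{df}

The meet depends only on $T_X$ and $B$, and it commutes with cuts.

\begin{lemma}\label{LemmaMeet}
  Let $X$ and $B$ be as in the definition.

  (1) $X\wedge B$ is a shadow contained in $B$. If $B\lhd X$ then
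  $X\wedge B\subseteq X$.

  (2) If $X$ is countable, then $X\wedge B$ is a countable node of level
  $\sup(T_X\cap\rho(B))$ and $X\wedge B\lhd B$. If also $X'$ is countable
  and $T_X\in T_{X'}$, then $X\wedge B\lhd X'\wedge B$.

  (3) If $\rho(X)<o(B)$ then $\hgt(X\wedge B)<\hgt(B)$.

  (4) Let $C$ be large, $F_B\in T_C$ and $o(B)\le\rho(C)$. Then $C\wedge B$
  is the shadow of $B$. If $X$ is countable and $F_C\in T_X$, then
  $(X\wedge C)\wedge B=X\wedge B$.
\end{lemma}

\begin{proof}
  (1) We have $T_X\cap T_B\prec T_B$ since $T_B\in T_X$. The two clauses in
  the definition of a shadow follow from (F1), because the objects given
  there are unique and hence lie in $T_X$. If $B\lhd X$, then $A\in E_X$ and
  $c_x\in T_X$ for all indices $x\in T_X$.

  (2) Let $x^*$ be the union of the indices in $T_X$. For each of them write
  $c_x=c_{x^*}[b_x]$ as in (F1), and put
  $y:=(T_X\cap T_B,\{b_x\mid x\in T_X\})$. This is a countable node, being
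  an order isomorphic copy of $X\wedge(F_B,\mu)$. It belongs to $T_B$ by
  countable closure, and $X\wedge B=A[c_{x^*}][y]$. If $T_X\in T_{X'}$ then
  $x^*,y\in T_{X'}$.

  (3) Every index in $T_X$ is a subset of $\rho(X)$, and
  $m(\rho(X))<\otp(A)$. So the support of $X\wedge B$ lies below the element
  $A(m(\rho(X)))$ of $A$.

  (4) As $T_B\in T_C$ has size less than $\kappa$, we have
  $T_B\subseteq T_C$. For an index $x$, (F2) gives
  $A[c_x]=A[c_{x\cap\rho(C)}]$. The set $x\cap\rho(C)$ belongs to
  $V_{\rho(C)}\subseteq T_C$, and it belongs to $T_X$ if $x$ and $F_C$ do.
\end{proof}

The ordinals which a shadow really contains form the set
$X^\circ:=\{\xi\mid\{\xi\}\in E_X\}$. Note that
$(X|\beta)^\circ=X^\circ\cap\beta$ and $R_N^\circ=N\cap\lambda$.

\begin{lemma}\label{LemmaTrue}
  Let $X$ be a node and $\gamma:=\hgt(X^\circ)$.

  (1) If $Y,Y'\lhd X$ and $Y|\gamma=Y'|\gamma$, then $Y=Y'$.

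  (2) If $Y\lhd X$ and $\hgt(Y)=\hgt(X)$, then $Y$ is active at $\gamma$. If
  $Y$ is large, then $X\wedge Y$ is active at $\gamma$ too.
\end{lemma}

\begin{proof}
  (1) By Lemma~\ref{LemmaBasic}(1) it suffices to show that distinct
  $a_1,a_2\in E_X$ differ below $\gamma$. Write $a_i=a[b_i]$ with
  $a\in E_X$, $b_i\in T_X$, and let $\nu:=\min(b_1\triangle b_2)\in T_X$.
  Then $a(\nu)$ is defined, and it lies in $X^\circ$ and in
  $a_1\triangle a_2$.

  (2) Let $a:=\spt(Y)$ and $\xi\in X^\circ$. Write $\{\xi\}=a'[b_1]$ and
  $a=a'[b_2]$ with $b_1,b_2\in T_X$. Then
  $\nu:=\otp(a\cap\xi)=\otp(b_2\cap\min b_1)$ belongs to $T_X$. Since
  $\xi<\hgt(a)$, the ordinal $a(\nu)\ge\xi$ is defined, and it lies in
  $X^\circ$. If $Y$ is large, then $\nu\in c_x$ for some index $x\in T_X$,
  so $a(\nu)\in\spt(X\wedge Y)$.
\end{proof}

\section{Forcing Chang's conjecture}

Some auxiliary notions are needed before we can define the forcing. We
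compare nodes by their levels. A finite set of nodes is {\em linked} if it
can be listed as $Y_0\lhd Y_1\lhd\dots\lhd Y_n$. A {\em block} of a linked
set is a maximal run of consecutive countable nodes. By
Lemma~\ref{LemmaBasic}, in a linked set the supports increase, every block is
linearly ordered by $\lhd$, and deleting countable nodes leaves a linked set.
Also, if $C$ is large, then $T_Y\subseteq T_C$ for all earlier $Y$, by
downward induction. Hence $F_B\in T_C$ for all earlier large $B$.

\begin{df}\label{DefDescent}
  Let $u$ be a finite set of nodes of height $\beta$ whose large nodes have
  distinct levels, and let $X$ be a countable node of height $\beta$. List
  the large nodes of $u$ whose frames belong to $T_X$ as $B_1>B_2>\cdots$.
  Put $X_0:=X$ and $X_i:=X\wedge B_i$, and let $k$ be largest such that
  $X_0,\dots,X_k$ are defined and have height $\beta$. The sequence
  $X_0,\dots,X_k$ is the {\em descent} of $X$ in $u$.

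  A {\em $\beta$-chain} is a linked set of nodes of height $\beta$ which
  contains the descent of each of its countable nodes.
\end{df}

For $1\le i\le k$ we call the interval $[X_i,B_i)$ a {\em gap} of $X$. The
levels of the nodes in a gap are outside $T_X$. The node $B_i$ closes the
gap from above, as a safeguard does in~\cite{DolDza}.

\begin{df}
  For a finite set of nodes $w$ and $\beta<\lambda$ put
  \[
    w^\beta:=\{X|\beta\mid X\in w\text{ is active at }\beta\}.
  \]
  The forcing notion $\PP$ consists of all finite sets of nodes $p$ such that
  $p^\beta$ is a $\beta$-chain for every $\beta$. We put $p\le q$ if
  $p^\beta\subseteq q^\beta$ for every $\beta$.

  A finite set of nodes $w$ is {\em consistent} if every $w^\beta$ is
  contained in a $\beta$-chain with no other large nodes.
\end{df}

Thus $\PP$ is definable over $V_\lambda$ from $\kappa$. We begin with the
structure of a single stage. If $C$ is a large node of a linked set, consider
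the last large node $B\ge C$ such that $B=C$ or $\rho(B)<o(C)$. The block
which immediately follows $B$ is the {\em home} of $C$.

\begin{lemma}\label{LemmaDescent}
  Let $u$ be a linked set of nodes of height $\beta$ and $X\in u$ countable.
  We use the notation of Definition~\ref{DefDescent}.

  (1) Suppose $X_0,\dots,X_i\in u$, where $i\le k$. Then $X_i\subseteq X$,
  and $B_{i+1}$ is the last large node before $X_i$; either exists if the
  other does. This node and the earlier members of the block of $X_i$ are
  $\lhd X_i$.

  (2) For $1\le i\le k$ the descent of $X_i$ is an initial segment of
  $X_i,\dots,X_k$. It contains $X_l$ provided that $l\le k$ and
  $o(B_n)\le\rho(B_i)$ whenever $i<n\le l$.

  (3) Suppose $1\le l\le k$ and $X_0,\dots,X_{l-1}\in u$. Let $i<l$ be
  largest such that $i=0$ or $o(B_l)\le\rho(B_i)$. Then $X_i$ lies in the
  home of $B_l$ and $X_i\wedge B_l=X_l$. Consequently, for a fixed large node
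  $C$, the meets $X\wedge C$ which arise in this way form a linked set.
\end{lemma}

\begin{proof}
  (1) By induction $B_i\lhd X$ if $i>0$, so $X_i\subseteq X$. The last large
  node before $X_i$ is $\lhd X_i$ by Lemma~\ref{LemmaBasic}, so its frame is
  in $T_X$. No large node between $X_i$ and $B_i$ has its frame in $T_X$.

  (2) The large nodes with frames in $T_{X_i}$ are $B_{i+1},B_{i+2},\dots$.
  By Lemma~\ref{LemmaMeet}, $X_i\wedge B_n$ equals $X_n$ if
  $o(B_n)\le\rho(B_i)$, and has height less than $\beta$ otherwise.

  (3) The equality is Lemma~\ref{LemmaMeet}(4), and then
  $o(B_l)\le\rho(X_i)$ by Lemma~\ref{LemmaMeet}(3). The last large node
  before $X_i$ is $B_{i+1}$, which is either $B_l$ or of level less than
  $o(B_l)$. So $X_i$ is in the home of $B_l$. The final assertion follows
  from Lemma~\ref{LemmaMeet}(2).
\end{proof}

At a stage where the real ordinals of a node are cofinal, the node sees
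everything that it could possibly see.

\begin{lemma}\label{LemmaLift}
  Let $X$ be a node, $\gamma:=\hgt(X^\circ)$, and $s$ a $\gamma$-chain
  containing $X|\gamma$. Let $Y_0<\dots<Y_n$ be the nodes of $s$ with levels
  in $T_X$. Then each $Y_i$ is the cut at $\gamma$ of a unique
  $\tilde Y_i\lhd X$. Moreover $\tilde Y_i\lhd\tilde Y_{i+1}$, and
  $\tilde Y_i\lhd X\wedge\tilde Y_{i+1}$ if $Y_{i+1}$ is large. If $X$ is
  large, then every large $Y_i$ satisfies $o(Y_i)\le\rho(X)$.
\end{lemma}

\begin{proof}
  Let $X':=X|\gamma$. By Lemma~\ref{LemmaTrue}(2), $X'\wedge B$ has height
  $\gamma$ for every large $B\in s$ with $B\lhd X'$.

  Suppose that $X$ is large, so that the $Y_i$ are all the nodes below $X'$.
  For $B$ as above, Lemma~\ref{LemmaMeet} gives $o(B)\le\rho(X)$, and the
  shadow of $B$ is $X'\wedge B\subseteq X'$. By downward induction every
  $Y_i$ is $\lhd X'$ and $\subseteq X'$.

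  Suppose that $X$ is countable. By Lemma~\ref{LemmaDescent}(1) the descent
  of $X'$ goes on until no large node is left below it. The $Y_i$ are then
  exactly the nodes below $X'$ outside its gaps, and they are $\lhd X'$. The
  immediate predecessor in $s$ of a countable node contained in $X'$ has its
  level in $T_X$. So $Y_i$ immediately precedes $Y_{i+1}$ if the latter is
  countable, and $X'\wedge Y_{i+1}$ if it is large.

  In both cases $Y_i=(a\cap\gamma)[y]$ with $a\in E_X$ and $y\in T_X$, and we
  put $\tilde Y_i:=a[y]$. It is unique by Lemma~\ref{LemmaTrue}(1). Let $U$
  be $\tilde Y_{i+1}$ if this node is countable, and
  $X\wedge\tilde Y_{i+1}$ otherwise. We have shown that $Y_i\lhd U|\gamma$.
  Since $U\subseteq X$, we can choose $a\in E_U$ and $y\in T_U$ above. Hence
  $\tilde Y_i\lhd U$.
\end{proof}

\begin{lemma}\label{LemmaClosure}
  Let $w$ be consistent.

  (1) If $X,B\in w^\beta$, $X$ is countable, $B\lhd X$ is large and
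  $X\wedge B$ has height $\beta$, then $X\wedge B$ belongs to the descent of
  $X$ in $w^\beta$.

  (2) There is a condition $w^*$ such that each $(w^*)^\beta$ consists of
  $w^\beta$ and the descents of its countable nodes.
\end{lemma}

\begin{proof}
  (1) Otherwise the descent of $X$ stops at a large node $C>B$, which means
  that $\hgt(X\wedge C)<\beta$. By Lemma~\ref{LemmaDescent}(1), $C\lhd X$.
  Let $\gamma:=\hgt(X^\circ)$. By Lemma~\ref{LemmaTrue}(2), $B$ and $C$ are
  active at $\gamma$. Apply Lemma~\ref{LemmaLift} to $X$ and a chain
  containing $w^\gamma$. Both $B$ and $C$ are among the nodes $\tilde Y_i$,
  so $\spt(B)\subseteq\spt(X\wedge C)$. This contradicts $\hgt(B)=\beta$.

  (2) The union of $w^\beta$ and the descents of its countable nodes is
  obtained from a chain by deleting countable nodes. So it is linked, and it
  is a chain by Lemma~\ref{LemmaDescent}(2). We must show that finitely many
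  nodes generate all these chains.

  Let $X\in w$ be countable and $B\in w$ large with $F_B\in T_X$. Let
  $\Sigma$ be the set of stages $\beta$ at which $X$ and $B$ are active and
  $(X\wedge B)|\beta$ is in the descent of $X|\beta$. Suppose that $\gamma$
  is a limit point of $\Sigma$, and that $C\in w$ is large and active at
  $\gamma$, with $F_C\in T_X$ and $\rho(C)\ge\rho(B)$. Then
  $\spt(B|\gamma)\subseteq\spt(C)$, so $C$ is active at each
  $\beta\in\Sigma\cap\gamma$. Hence $X\wedge C$ is active at each of these
  stages, and therefore at $\gamma$. This shows that $\gamma\in\Sigma$.

  Thus $\Sigma$ has a maximum $\gamma$, and $B|\gamma\lhd X|\gamma$. By (1),
  $\Sigma$ is exactly the set of stages at which $(X\wedge B)|\gamma$ is
  active. We obtain $w^*$ by adding this node to $w$ for every such pair.
\end{proof}

The next lemma contains the main combinatorial argument.

\begin{lemma}\label{LemmaAmalgam}
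  Let $s$ and $t$ be $\beta$-chains and $R\in s$. Suppose that

  (a) $Y\lhd R$ for every $Y\in t$;

  (b) if $Y\in s$ and $Y\lhd R$, then $Y\in t$;

  (c) if $Y$ immediately precedes a large node $C$ in $t$, then
  $Y\lhd R\wedge C$.

  \noindent Then there is a $\beta$-chain $u\supseteq s\cup t$ in which every
  node outside $s\cup t$ has the form $X\wedge C$, with $X\in s$ and
  $C\in t\setminus s$, and belongs to the descent of $X$ in $u$. If $R$ is
  countable, this node lies above all the nodes of $t$ below $C$.
\end{lemma}

\begin{proof}
  Clause (c) and Lemma~\ref{LemmaMeet}(3) give the following.
  \begin{itemize}
  \item[($*$)] If a large $C\in t$ is not the first node of $t$, then
    $R\wedge C$ has height $\beta$ and $o(C)\le\rho(R)$.
  \end{itemize}
  If $R$ is countable, let $L$ be the large node at which its descent in $s$
  stops, that is, $B_{k+1}$. If $R$ is large, let $L$ be the last large node
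  of $s$ below $R$ with $o(L)>\rho(R)$. Such a node need not exist. If it
  does not, no node counts as being below $L$.

  Every node of $s$ below $R$ is below $L$, or is $\lhd R$, or lies in a gap
  of $R$. For countable $R$ this is Lemma~\ref{LemmaDescent}(1). For large
  $R$ there are no gaps, and we use downward induction with
  Lemma~\ref{LemmaMeet}(4). In particular $L\in t$ by (b), and $L$ is the
  first node of $t$ by ($*$). Also, a node of $s$ with level in $T_R$ is
  either in $t$ or below $L$. So the large nodes of $s\cup t$ have distinct
  levels. From now on descents are computed in $s\cup t$.

  The descent of a countable $X\in t$ is the same as in $t$. Indeed, the only
  further large nodes with frames in $T_X\subseteq T_R$ lie below $L$. If $L$
  exists, then the last member of the descent in $t$ is preceded by a large
  node of $t$, and the descent stops at that node. Next, if $X,B\in s$ and
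  $X\wedge B$ is in the descent of $X$, then it is also in the descent
  computed in $s$. So it belongs to $s$.

  Call a large node $C\in t\setminus s$ {\em new}. Let $\mathcal N(C)$ be the
  set of all meets $X\wedge C\notin t$ which occur in the descent of some
  $X\in s$. Let $u$ be the union of $s$, $t$ and all the sets
  $\mathcal N(C)$. If $u$ is linked, then it is a chain, by the previous
  paragraph and Lemma~\ref{LemmaDescent}(2). We use the notation $X_i,B_i$ of
  Definition~\ref{DefDescent} for the descent of a node $X\in s$.

  {\it Case 1: $R$ is large.} The set $s\cup t$ is linked, as it consists of
  the part of $s$ below $L$, then $t$, then the part of $s$ from $R$ on.

  Let $C$ be new with $o(C)\le\rho(R)$. We claim that
  $\mathcal N(C)=\emptyset$. Suppose that $X_l=X\wedge C$ is in the descent
  of $X\in s\setminus t$. Then $X>R$. Let $e$ be the last index with
  $B_e\ge R$. Then $X_e\in s$, and $C<X_e<R$ by
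  Lemma~\ref{LemmaDescent}(1), so $X_e\in t$. For $e<n\le l$ we have
  $o(B_n)\le\rho(R)\le\rho(B_e)$, by ($*$) and the assumption on $C$. Hence
  $X_l$ is in the descent of $X_e$, and so $X_l\in t$.

  If $C$ is new and $o(C)>\rho(R)$, then $C$ is the first node of $t$. In
  that case $L$ does not exist and $C$ is the first node of $s\cup t$. The
  set $\mathcal N(C)$ is linked by Lemma~\ref{LemmaDescent}(3), and its
  members are $\lhd C$. So $u$ is linked.

  {\it Case 2: $R$ is countable.} We prove, by downward induction on new $C$,
  that
  \begin{itemize}
  \item[($**$)] $\mathcal N(C)$ is linked, and if $R\wedge C$ has height
    $\beta$ then it is the first node of $\mathcal N(C)$.
  \end{itemize}
  Let $u'$ be the part of $u$ from $C$ on. Consider a large $C'\in t$ above
  $C$. The interval of levels $[\rho(R\wedge C'),\rho(C'))$ is disjoint from
  $T_R$, and these intervals are disjoint for different $C'$. The nodes of
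  $u'$ in this interval form a gap of $R$ in $s$ if $C'\in s$, and they form
  $\mathcal N(C')$ if $C'$ is new. Either way they make up a linked sequence
  which begins with $R\wedge C'$ and whose last member is $\lhd C'$. Apart
  from these sequences, $u'$ consists of a final segment of $t$ followed by
  the part of $s$ from $R$ on. By (a) and (c), $u'$ is linked. Its nodes with
  levels in $T_R$ belong to $t$.

  By Lemma~\ref{LemmaDescent}(3), applied in $u'$, the meets with $C$ which
  occur in descents of nodes of $s$ form a linked set. In particular
  $\mathcal N(C)$ is linked. Suppose that $R\wedge C$ has height $\beta$. By
  ($*$) it is in the descent of $R$, and so it belongs to $\mathcal N(C)$. It
  remains to show that if $X_l=X\wedge C$ is in the descent of $X\in s$ and
  $X_l\lhd R\wedge C$, then $X_l\in t$. Note that in this situation
  $T_X\cap\omega_1<T_R\cap\omega_1$.

  Let $n\le l$ be such that $B_n\in t$. Then $R\wedge B_n$ is in the descent
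  of $R$. Lemma~\ref{LemmaDescent}(3) gives a node $X_{i(n)}$ and a member
  $R'$ of the descent of $R$, both in the home of $B_n$. Comparing their
  intersections with $\omega_1$, we get $X_{i(n)}\lhd R'$. So the level of
  $X_{i(n)}$ is in $T_R$, and $X_{i(n)}\in t$. This applies to $n=l$, so
  there is a least $e<l$ with $X_e\in t$. If $e=0$ we are done. Otherwise
  let $e<n\le l$. The frame of $B_n$ lies in $T_{X_e}\subseteq T_R$, so
  $B_n\in t$ and $i(n)\ge e$. Therefore
  $o(B_n)\le\rho(B_{i(n)})\le\rho(B_e)$. By Lemma~\ref{LemmaDescent}(2),
  $X_l$ is in the descent of $X_e$, so $X_l\in t$. This proves ($**$).

  If $t$ is empty then $u=s$. Otherwise the argument given for $u'$ shows
  that $u$ is linked from the first node of $t$ on. If that node is
  countable, nothing precedes it. If it is a large node of $s$, it is
  preceded by an initial segment of $s$. If it is a new node $C$, it is
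  preceded by $\mathcal N(C)$. So $u$ is linked. The last assertion of the
  lemma follows from ($*$) and ($**$).
\end{proof}

We now put the stages together. Let $N$ be suitable, and let $K_N$ be the set
of stages at which $N\cap\lambda$ is active. Suppose $r\ge\{R_N\}$. We say
that a condition $q\in N$ {\em covers} $r$ if, for every $\gamma\in K_N$,
each node of $r^\gamma$ with level in $N$ belongs to $q^\gamma$.

\begin{lemma}\label{LemmaRestrict}
  There is a condition $r_N\in N$ such that a condition $q\in N$ covers $r$
  if and only if $q\ge r_N$. If $p\in\PP\cap N$ and $p\le r$, then
  $p\le r_N$.
\end{lemma}

\begin{proof}
  Let $Y\in r$ have its level in $N$, and let $\gamma_Y$ be the largest stage
  in $K_N$ at which $Y$ is active. By Lemmas~\ref{LemmaLift}
  and~\ref{LemmaBasic}(3) there is a node $Y'\in N$ with
  $Y'|\gamma_Y=Y|\gamma_Y$. Its height is in $N$, so there is a least ordinal
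  $\gamma_Y^*\ge\gamma_Y$ in $N$. Let $r_N$ be the set of all the nodes
  $Y'|\gamma^*_Y$ obtained in this way. It is a finite subset of $N$, so
  $r_N\in N$.

  Let $\beta\in N\cap\lambda$ and $\gamma:=\hgt(N\cap\beta)\in K_N$. Then:

  (i) a node in $N$ is active at $\beta$ if and only if it is active at
  $\gamma$;

  (ii) two nodes in $N$ with the same cut at $\gamma$ have the same cut at
  $\beta$.

  \noindent Here (i) holds by elementarity, and (ii) is
  Lemma~\ref{LemmaTrue}(1) for $R_N|\beta$. If $\gamma\le\gamma_Y$, then $Y$
  and $Y'|\gamma_Y^*$ have the same cut at $\gamma$. If $\gamma>\gamma_Y$,
  then $\gamma>\gamma_Y^*$ and neither of them is active at $\gamma$. So
  cutting at $\gamma$ is a bijection from $r_N^\beta$ onto the set of nodes
  of $r^\gamma$ with levels in $N$.

  By Lemma~\ref{LemmaLift} for $R_N|\beta$, the set $r_N^\beta$ is linked.
  Let $X\in r_N^\beta$ be countable. The large nodes with frames in $T_X$,
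  and their meets with $X$, have levels in $N$. By (i), cutting at $\gamma$
  carries the descent of $X$ to the descent of $X|\gamma$ in $r^\gamma$. By
  (ii), the descent of $X$ therefore lies in $r_N^\beta$. So $r_N^\beta$ is a
  chain for all $\beta\in N$, and by elementarity $r_N$ is a condition.

  Clearly $r_N$ and its extensions in $N$ cover $r$. If $q\in N$ covers $r$,
  then (i) and (ii) give $r_N^\beta\subseteq q^\beta$ for all $\beta\in N$,
  so $q\ge r_N$ by elementarity. The last assertion follows from (i) and
  (ii) in the same way.
\end{proof}

\begin{lemma}\label{LemmaGeneric}
  If $q\in N$ covers $r$, then $r\cup q$ is consistent. In fact,
  Lemma~\ref{LemmaAmalgam} applies to $s=r^\beta$, $t=q^\beta$ and
  $R=R_N|\beta$ whenever $R_N$ is active at $\beta$, and $q^\beta$ is empty
  at all other stages.
\end{lemma}

\begin{proof}
  The support of every node in $N$ is contained in that of $R_N$. So we may
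  assume that $R_N$ is active at $\beta$. Clause (a) is
  Lemma~\ref{LemmaBasic}(3).

  {\it Clause (b):} let $Y\in r^\beta$ and $Y\lhd R$, and put
  $\gamma:=\hgt(N\cap\beta)\in K_N$. By Lemma~\ref{LemmaTrue}(2),
  $Y|\gamma\in r^\gamma$. So $Y|\gamma=Y'|\gamma$ for some $Y'\in q$. By
  Lemma~\ref{LemmaTrue}(1), $Y=Y'|\beta\in q^\beta$.

  {\it Clause (c):} let $Y,C\in q$ be such that $C$ is large and $Y|\beta$
  immediately precedes $C|\beta$ in $q^\beta$. Let $\gamma\ge\beta$ be their
  largest common active stage, so $\gamma\in N$. A node of $q^\gamma$ between
  $Y|\gamma$ and $C|\gamma$ would have support containing $\spt(Y|\gamma)$,
  and so would be active at $\beta$. Thus there is no such node, and
  $Y|\gamma\lhd C|\gamma$. By elementarity this is witnessed by an index $x$
  and a node $y\in T_C$ which both lie in $N$. Hence
  $Y|\gamma\lhd R_N\wedge(C|\gamma)$, and it remains to cut at $\beta$.
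\end{proof}

\begin{prop}\label{PropProper}
  If $N$ is suitable, then $\{R_N\}$ is strongly $N$-generic and is
  compatible with every condition in $N$. In particular $\PP$ is proper.
\end{prop}

\begin{proof}
  Apply Lemmas~\ref{LemmaRestrict}, \ref{LemmaGeneric}
  and~\ref{LemmaClosure}(2). For the second assertion note that every
  condition in $N$ covers $\{R_N\}$.
\end{proof}

\section{Preservation of $\omega_2$ and $\omega_3$}

For $\alpha<\lambda$ let $\PP_\alpha$ be the set of conditions all of whose
nodes have height at most $\alpha$. For $p\in\PP$ put
$p|\alpha:=\{X|\alpha\mid X\in p\}\in\PP_\alpha$.

\begin{lemma}\label{LemmaCC}
  If $q\in\PP_\alpha$ and $q\ge p|\alpha$, then $p\cup q$ is a condition.
  Consequently $\PP_\alpha$ is a complete suborder of $\PP$, and $\PP$ has
  the $\lambda$-c.c.
\end{lemma}

\begin{proof}
  The set $(p\cup q)^\beta$ equals $q^\beta$ for $\beta\le\alpha$ and
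  $p^\beta$ for $\beta>\alpha$. Now let
  $\langle p_\alpha\mid\alpha<\lambda\rangle$ be conditions. If $\alpha$ has
  cofinality $\kappa^+$, then $p_\alpha|\alpha\in\PP_{\alpha_0}$ for some
  $\alpha_0<\alpha$. Since $|\PP_{\alpha_0}|<\lambda$, Fodor's lemma gives
  $\alpha<\alpha'$ with $p_\alpha|\alpha=p_{\alpha'}|\alpha'$ and
  $p_\alpha\in\PP_{\alpha'}$. Then $p_\alpha\cup p_{\alpha'}$ is a condition.
\end{proof}

Let $G\subseteq\PP$ be generic, and put $G^\beta:=\bigcup_{p\in G}p^\beta$.

\begin{prop}\label{PropChang}
  In $V[G]$ we have $\kappa=\omega_2$, $\lambda=\omega_3$ and $\chang$.
\end{prop}

\begin{proof}
  Given a condition $p$ and a name $\dot f$, choose $Z\prec H_\theta$
  containing them such that $N:=Z\cap V_\lambda$ is a Chang model. By
  Proposition~\ref{PropProper}, some extension of $p$ forces that
  $Z[G]\cap\lambda=N\cap\lambda$. This set has order type $\kappa$, and it
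  meets $\kappa$ in an ordinal $\delta<\kappa$.

  If $\dot f$ names a function from an ordinal below $\kappa$ into $\kappa$,
  then its range is forced to lie in $\delta$. So $\kappa$ remains regular.
  If $\dot f$ names a function $[\lambda]^{<\omega}\to\lambda$, then
  $N\cap\lambda$ is forced to be closed under it. Thus Chang's conjecture
  will follow once we have identified the cardinals. We know already that
  $\omega_1$ and $\lambda$ are preserved.

  Let $\alpha<\lambda$. The nodes of $G^{\alpha+1}$ have distinct levels
  below $\kappa$, and their supports have size at most $\kappa$. By density
  these supports cover $\alpha$, since we may add $R_M$ for a countable
  suitable $M$ containing any given condition, $\alpha$, and any given
  $\xi<\alpha$. Hence $|\alpha|\le\kappa$ in $V[G]$.

  By density the levels of the large nodes in $G^0$ are unbounded in
  $\kappa$. Let $B<C$ be consecutive large nodes of $G^0$. The countable
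  nodes $X\in G^0$ between them are linearly ordered by $\lhd$, so the sets
  $T_X$ form an increasing chain of countable sets. By density this chain
  covers $\rho(B)$. Indeed, if $p^0$ contains $B$ and $C$, $\xi<\rho(B)$, and
  $M$ is a countable suitable model with $p,\xi\in M$, then
  $X:=R_M\wedge C$ appears at stage $0$ of $(p\cup\{R_M\})^*$. It lies
  between $B$ and $C$, and $\xi\in T_X$. So $|\rho(B)|\le\omega_1$ in $V[G]$.
\end{proof}

\section{The tree property}

To find branches we need to know that restrictions to two different models
do not interfere with each other.

\begin{lemma}\label{LemmaThree}
  Let $N$ be a suitable Magidor model and $M$ a countable suitable model with
  $N\in M$. Suppose that $r\ge\{R_M\}$ and $r\ge\{R_N\}$, that $q\in M$
  extends $r_M$, and that $v\in N$ extends both $r_N$ and $q_N$. Then $r$,
  $q$ and $v$ have a common extension.
\end{lemma}

\begin{proof}
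  Note that $q\ge r_M\ge\{R_N\}$, so $q_N$ is defined. It suffices to show
  that $v$ covers $(r\cup q)^*$ with respect to $N$. Let $\gamma\in K_N$ and
  $R:=R_N|\gamma\in q^\gamma$. Let $u$ be the chain which
  Lemma~\ref{LemmaAmalgam} provides for $s=r^\gamma$, $t=q^\gamma$ and the
  node $R_M|\gamma$. We show that every node of $u$ below $R$ is in
  $v^\gamma$. This holds for the nodes of $s\cup t$, because $v$ covers $r$
  and $q$.

  Any other such node is a member $X_l=X\wedge C$ of the descent of some
  $X\in s$, where $C\in t\setminus s$. By the last assertion of
  Lemma~\ref{LemmaAmalgam} we have $C<R$. Let $X_e$ be the first member of
  this descent below $R$. Either $e=0$, or $e$ is the last index with
  $B_e\ge R$. So $e<l$, and $X_e\in s\cup t$ by the same assertion. Hence
  $X_e$ and $C$ are in $v^\gamma$.

  By Lemma~\ref{LemmaLift}, all large nodes of $u$ below $R$ have reach at
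  most $\rho(R)$. By Lemma~\ref{LemmaDescent}, $X_l=X_e\wedge C$ is therefore
  in the descent of $X_e$ in $u$, and $C\lhd X_e$. Now
  Lemma~\ref{LemmaClosure}(1), applied to $v$, gives $X_l\in v^\gamma$.
\end{proof}

\begin{lemma}\label{LemmaApprox}
  Let $\PP'$ be either $\PP_\alpha$ for some $\alpha<\lambda$, or $\PP\cap N$
  for a suitable Magidor model $N$ with $\{R_N\}\in G$. Let
  $G':=G\cap\PP'$. If $b\in V[G]$ is a set of ordinals and $b\cap z\in V[G']$
  for all countable $z\in V$, then $b\in V[G']$.
\end{lemma}

\begin{proof}
  In the second case we work above $\{R_N\}$. Write $\bar r$ for $r|\alpha$
  or $r_N$ respectively. This map is monotone, $r$ forces that
  $\bar r\in G'$, and $v\le\bar r$ whenever $v\in\PP'$ and $v\le r$.

  Suppose $p$ forces the hypothesis for a name $\dot b$. Take a countable
  $Z\prec H_\theta$ containing $p$, $\dot b$ and all the parameters, and put
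  $M:=Z\cap V_\lambda$. Choose $r$ extending $p$ and $\{R_M\}$, and a
  $\PP'$-name $\dot y$, such that $r\Vdash\dot b\cap Z=\dot y$. Then
  $r_M\ge p$. We use the following fact.
  \begin{itemize}
  \item[($\dagger$)] If $q\in M$ extends $r_M$ and $v\in\PP'$ extends
    $\bar r$ and $\bar q$, then $r$, $q$ and $v$ have a common extension.
  \end{itemize}
  In the second case this is Lemma~\ref{LemmaThree}. In the first case it
  holds because $r\cup q$ is consistent and $(r\cup q\cup v)^\beta=v^\beta$
  for $\beta\le\alpha$.

  Suppose that $q_0,q_1\ge r_M$ decide a statement ``$\xi\in\dot b$'' in
  opposite ways, and that $\bar q_0$ and $\bar q_1$ have a common extension
  $v_0\in\PP'$. By elementarity we may take all these objects in $Z$. Then
  $q_0$ and $v_0$ have a common extension in $M$, and this extension is
  compatible with $r$. Let $r'$ extend them all, and let $v\in\PP'$ extend
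  $\overline{r'}$ and decide ``$\xi\in\dot y$''. Then $v$ extends $\bar r$,
  $\bar q_0$ and $\bar q_1$. By ($\dagger$), each $q_i$ has a common
  extension with $r$ and $v$. This is impossible, since $r$ and $v$ together
  decide ``$\xi\in\dot b$''.

  So there are no such $q_0,q_1$. It follows that $r_M$ forces $\dot b$ to be
  the set of all $\xi$ for which some $q\ge r_M$ with $\bar q\in G'$ forces
  $\xi\in\dot b$. This set is in $V[G']$.
\end{proof}

\begin{prop}
  In $V[G]$, $\omega_2$ has the tree property.
\end{prop}

\begin{proof}
  Let $\dot S$ name a $\kappa$-tree $S$ with underlying set $\kappa$. By
  density there is $Z\prec H_\theta$ containing $\dot S$ such that
  $N:=Z\cap V_\lambda$ is a Chang model and $\{R_N\}\in G$. Let
  $\pi:V_\kappa\to N$ be the inverse of the collapse and
  $\delta:=N\cap\kappa$. The first $\delta$ levels of $S$ consist of the
  ordinals below $\delta$. Let $b\subseteq\delta$ be the set of predecessors
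  of some element of level $\delta$.

  For $\xi<\delta$ the set $b\cap\xi$ belongs to $Z[G]$, so it can be
  computed from $G\cap N$. Since $\delta$ is regular in $V$,
  Lemma~\ref{LemmaApprox} gives $b\in V[G\cap N]$. Choose in $V$ a sequence
  of antichains $A_\xi\subseteq\PP\cap N$, for $\xi<\delta$, such that
  $b=\{\xi\mid A_\xi\cap G\ne\emptyset\}$.

  The forcing $\pi^{-1}[\PP\cap N]$ is defined over $V_\kappa$ from $\delta$
  just as $\PP$ is defined over $V_\lambda$ from $\kappa$. By elementarity it
  satisfies the first assertion of Lemma~\ref{LemmaCC}. As $\kappa$ is
  inaccessible, the proof of that lemma shows that it has the $\kappa$-c.c.
  Hence $\langle\pi^{-1}[A_\xi]\mid\xi<\delta\rangle\in V_\kappa$. Its image
  under $\pi$ is a sequence $\langle A'_\xi\mid\xi<\kappa\rangle\in N$ with
  $A'_\xi\cap N=A_\xi$ for $\xi<\delta$. The set
  $b':=\{\xi<\kappa\mid A'_\xi\cap G\ne\emptyset\}$ belongs to $Z[G]$, and
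  $b'\cap\delta=b$ because $Z[G]\cap V=Z$. Since $Z[G]\prec H_\theta[G]$,
  $b'$ is a cofinal branch of $S$.
\end{proof}

\begin{prop}
  In $V[G]$, $\omega_3$ has the tree property.
\end{prop}

\begin{proof}
  Let $i:V\to W'$ be the ultrapower by a normal measure on $\lambda$. Since
  supports have size at most $\kappa$, we have $i(\PP)_\lambda=\PP$, and $i$
  fixes $\PP$ pointwise. Extend $G$ to a generic $G^+\subseteq i(\PP)$ and
  lift $i$ to $V[G]\to W'[G^+]$. A $\lambda$-tree $S\in V[G]$ on $\lambda$
  belongs to $W'[G]$. An element of level $\lambda$ of $i(S)$ gives a cofinal
  branch of $S$ in $W'[G^+]$, and all its proper initial segments lie in
  $W'[G]$. By Lemma~\ref{LemmaApprox}, applied in $W'$ with $\alpha=\lambda$,
  the branch belongs to $W'[G]\subseteq V[G]$.
\end{proof}

\begin{prop}
  If $\kappa$ is supercompact, then $V[G]\models{\rm ISP}(\omega_2)$.
\end{prop}

\begin{proof}
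  By Magidor~\cite{Mag71}, every element of $H_\theta$ is in the range $Z$ of
  an elementary $\pi:H_{\bar\theta}\to H_\theta$, where $\bar\theta<\kappa$
  is regular and $\pi$ sends its critical point to $\kappa$. If
  $\lambda\in Z$, then $N:=Z\cap V_\lambda$ is a suitable Magidor model. By
  density, every name in $H_\theta$ belongs to such a $Z$ with
  $\{R_N\}\in G$. Then $\bar G:=\pi^{-1}[G]$ is $V$-generic, and $\pi$
  extends to an isomorphism from $H_{\bar\theta}[\bar G]$ onto $Z[G]$. This
  model has size $\omega_1$ and contains $\omega_1$.

  To see that $Z[G]$ is guessing it is enough to consider sets
  $b\subseteq\pi(\eta)$, for an ordinal $\eta<\bar\theta$, such that
  $b\cap x\in Z[G]$ for all countable $x\in Z[G]$. Let
  $\bar b:=\pi^{-1}[b]\subseteq\eta$. If $z\in V$ is a countable subset of
  $\eta$, then $\pi[z]=\pi(z)\in Z$, so $\bar b\cap z\in V[\bar G]$. By
  Lemma~\ref{LemmaApprox}, $\bar b\in V[\bar G]$. Hence
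  $\bar b\in H_{\bar\theta}[\bar G]$, and $\pi(\bar b)$ guesses $b$.

  Finally, let $\theta_0$ be regular and $f\in V[G]$ a finitary function on
  $H_{\theta_0}^{V[G]}$. Take $\theta$ much larger than $\theta_0$, and $Z$
  as above containing $\theta_0$ and a name for $f$. Then
  $Z[G]\cap H_{\theta_0}^{V[G]}$ is a guessing model closed under $f$.
\end{proof}

This completes the proof of Theorem~\ref{Main}. In particular we have
obtained the following.

\begin{cor}
  If the existence of a huge cardinal is consistent, then so is $\chang$
  together with the tree property at $\omega_2$ and $\omega_3$.
\end{cor}

\end{document}
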